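\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bp{{\mathbb P}}
\newcommand\ba{{\mathbb A}}
\newcommand\bc{{\mathbb C}}
\newcommand\scx{\mathscr X}
\newcommand\sco{\mathscr O}
\newcommand\dng{\delta^{\mathrm{ng}}}
\newcommand\drat{\delta^{\mathrm{rat}}}

\title{Interpolation by Varieties Not of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least degree of a codimension $c$ subvariety of $\mathbb P^n$ through $m$ general points has order $m^{c/n}$. We show that the order becomes $m^{c/(n-1)}$ if the subvariety is required not to be of general type, and we find the corresponding exponent in an arbitrary smooth projective variety. We also show that rational surfaces of codimension at least $2$ need a strictly larger exponent than ruled surfaces.
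\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the birational type of a variety limits the number of general points it can pass through. The first example is that of plane curves. A curve of degree $d$ can be drawn through $d(d+3)/2$ general points, but a rational curve of degree $d$ through only $3d-1$. To reach $m$ general points we therefore need degree of order $m^{1/2}$ in the first case and of order $m$ in the second.

Without a condition on the birational type, the analogous growth rate is known in all dimensions. On a polarized $n$-fold, the least degree of a codimension $c$ subvariety through $m$ general points has order $m^{c/n}$. This is the basis of Lehmann's theory of mobility \cite{Leh}, which extends a problem studied by Perrin for space curves \cite{Per}. The order is attained by complete intersections of large degree, which are of general type. Here we find the growth rate for subvarieties that are not of general type.

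To state the problem precisely, let $M$ be a smooth complex projective variety of dimension $n$ with a very ample divisor $H$. We write $\dng_k(m)$ for the least $d$ such that $m$ general points of $M$ lie on an irreducible $k$-dimensional subvariety of degree at most $d$ which is not of general type. When $M=\bp^n$, we define $\drat_k(m)$ in the same way, using rational subvarieties.

If $M$ is of general type, then so is every subvariety through a very general point, and there is nothing to study. Otherwise, define the {\bf covering dimension} of $M$ to be the least $f\geq 1$ such that a general point of $M$ lies on an $f$-dimensional subvariety not of general type. Thus $f=1$ exactly when $M$ is covered by rational or elliptic curves.

Our main result says that $f$ determines the growth rate.

\begin{theorem}
\label{theorem:main}
Suppose $M$ is not of general type and has covering dimension $f$. Let $f<k<n$ and $c=n-k$. Then
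\[
\dng_k(m)\asymp m^{c/(n-f)}.
\]
\end{theorem}

In particular, a subvariety of $\bp^n$ of degree $d$ and codimension $c$ through more than $c(n+2)(d^{1/c}+1)^{n-1}$ general points is of general type, and the exponent of $d$ cannot be lowered. This is Corollary~\ref{corollary:projective-space}.

In $\bp^n$ the optimal order is attained by uniruled varieties. It is natural to ask whether rational varieties do as well. They do for curves and for hypersurfaces, but not in general.

\begin{theorem}
\label{theorem:rational}
Let $M=\bp^n$, let $1\leq k<n$, and let $c=n-k$.
\begin{enumerate}
\item With $\alpha=\min\left\{1,\ \frac1k+\frac1{k+1}+\cdots+\frac1{n-1}\right\}$, we have
\[
m^{c/(n-1)}\lesssim \drat_k(m)\lesssim m^{\alpha}.
\]
The two exponents agree if $k=1$ or $c=1$.
\item If $n\geq4$, then $\drat_2(m)\gtrsim m^{(2n-3)/(2n-1)}$. If $n=4$, then moreover $\drat_2(m)\gtrsim m^{11/15}$.
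\end{enumerate}
\end{theorem}

Note that $(2n-3)/(2n-1)>(n-2)/(n-1)$. For surfaces in $\bp^4$, the exponent is thus $1/2$ with no condition, $2/3$ for surfaces not of general type, and between $11/15$ and $5/6$ for rational surfaces. We do not determine the exponent for rational varieties when $k$ and $c$ are both at least $2$; see Remark~\ref{remark:open}.

\begin{remark}
We have not found the problem stated in this generality, but several related results are known. For curves much more precise information is available; see \cite{LV}. For hypersurfaces in $\bp^n$, the lower bound of Theorem~\ref{theorem:main} can be extracted from the classical fact that first order deformations of a resolution are given by adjoint forms. The closest work in higher codimension is \cite{Leh}, together with the recent paper of Chen, Lazarsfeld, and Moretti \cite{CLM}. They study curves through many general points, and also show that, in a variety of general type, the canonical volume of a $k$-fold through $m$ general points grows at least linearly in $m$ \cite[Theorem 4.1]{CLM}.

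Producing canonical forms from sections of the normal sheaf is a standard technique; see \cite{Ein,CLR,CLM}. Placing some of the points on a hyperplane is the starting point of the Horace method \cite{Hir}. We combine these two ideas to compare a subvariety with its linear sections. Theorem~\ref{theorem:rational}(2) needs a further argument, in which we degenerate the graph of a parametrization.
\end{remark}

\subsection{Notation and conventions}

We work over $\bc$, and varieties are irreducible. We also use the following conventions.
\begin{enumerate}
\item A variety is of general type if a resolution of it is.
\item Degrees are taken with respect to $H$. We regard $M$ as embedded by $|H|$, and also write $H$ for its pullbacks. On $\bp^n$, we take $H$ to be a hyperplane.
\item The letters $k$ and $c=n-k$ denote the dimension and codimension of the subvarieties under discussion, with $1\leq k<n$.
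\item We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $(M,H)$. We write $A\asymp B$ if $A\lesssim B\lesssim A$.
\end{enumerate}

\section{Background on families through general points}
\label{section:background}

This section translates the problem into a question about sections of normal sheaves. Lemma~\ref{lemma:grid} recalls the bound that holds for all subvarieties, and Lemma~\ref{lemma:families} arranges our subvarieties in smooth families. Lemmas~\ref{lemma:subspace} and~\ref{lemma:sections} describe what happens on passing to a subfamily and to a linear section.

The first lemma is a case of the bound on mobility counts in \cite{Leh}. We include a proof in order to have an explicit constant.

\begin{lemma}
\label{lemma:grid}
Let $1\leq c\leq N$. If $t$ general points of $\bp^N$ lie on an effective cycle of pure codimension $c$ and degree at most $d$, then $t<(d^{1/c}+1)^N$.
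\end{lemma}
\begin{proof}
Since Chow varieties are proper, any $t$ points lie on such a cycle. Apply this to the grid $\{1,\ldots,s\}^N\subset\ba^N$, where $s=\lfloor t^{1/N}\rfloor$. The grid is cut out in $\bp^N$ by forms of degree $s$. Intersecting the cycle with $N-c$ general such forms gives a finite set containing the grid. By B\'ezout's theorem $s^N\leq ds^{N-c}$, so $s\leq d^{1/c}$.
\end{proof}

By a {\bf family of $k$-folds of degree $d$} we mean a smooth projective morphism $\scx\to U$ to a smooth variety, with connected fibers of dimension $k$, together with a morphism $\phi\colon\scx\to M$ taking each fiber $X_u$ birationally onto a subvariety of degree $d$. The family {\bf passes through $m$ general points} if the map $\scx^m_U\to M^m$ from the $m$-fold fiber product is dominant.

\begin{lemma}
\label{lemma:families}
The $k$-dimensional subvarieties of $M$ of degree at most $d$ which are not of general type are exactly the images of the fibers of finitely many families. The same holds for rational surfaces of degree at most $d$.
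\end{lemma}
\begin{proof}
Consider the open subset of the Chow variety parametrizing integral subvarieties of dimension $k$ and degree at most $d$. By resolution of singularities, generic smoothness, and Noetherian induction, it has a finite stratification such that each stratum carries a family as above. Plurigenera are constant in smooth projective families \cite{Siu}, and so is the irregularity. Hence being of general type is constant along each stratum. By Castelnuovo's criterion, so is being a rational surface.
\end{proof}

To bound $\dng_k(m)$ or $\drat_2(m)$ from below, it therefore suffices to consider one family of degree $d$ through $m\geq 1$ general points. Fix such a family and a very general point $u\in U$. Set
\[
X=X_u,\qquad W=T_uU,\qquad N=\operatorname{coker}(T_X\to\phi^*T_M).
\]
Let $X^\circ\subset X$ be the dense open set where $\phi$ is an immersion. There $N$ is locally free of rank $c$. The differential of $\phi$ gives a linear map $W\to H^0(X,N)$. For $x_1,\ldots,x_t\in X^\circ$, the map $\scx^t_U\to M^t$ is smooth at $(x_1,\ldots,x_t)$ if and only if the evaluation map
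\begin{equation}
\label{equation:evaluation}
W\longrightarrow N|_{x_1}\oplus\cdots\oplus N|_{x_t}
\end{equation}
is surjective.

For a subset $\Sigma\subset X$, let $t(W,\Sigma)$ be the largest $t$ such that \eqref{equation:evaluation} is surjective for some $x_1,\ldots,x_t\in\Sigma\cap X^\circ$. We use the same notation for subspaces of $W$. Generic smoothness gives $t(W,X)\geq m$.

\begin{lemma}
\label{lemma:subspace}
If $W'\subset W$ has codimension $a$, then $t(W',\Sigma)\geq t(W,\Sigma)-a$.
\end{lemma}
\begin{proof}
By induction we may take $a=1$. Suppose \eqref{equation:evaluation} is surjective. If its restriction to $W'$ is not, then the image of $W'$ is annihilated by a nonzero functional which is unique up to scale. Discard a point at which this functional has a nonzero component. Then $W'$ surjects onto the sum of the remaining fibers.
\end{proof}

For $1\leq i\leq k$, let $M_i\subset M$ be the intersection of $i$ general hyperplanes. Define
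\[
\Gamma_i=X\cap\phi^{-1}(M_i),\qquad t_i=t(W,\Gamma_i).
\]
By Bertini's theorem, $\Gamma_i$ is smooth of dimension $k-i$, it is irreducible if $i<k$, and $\Gamma_i\cap X^\circ$ is dense in it. The number $t_i$ does not depend on the general choice of $M_i$.

\begin{lemma}
\label{lemma:sections}
For $1\leq i\leq k$, the following hold.
\begin{enumerate}
\item We have $t_i<(d^{1/c}+1)^{n-i}$.
\item If $M=\bp^n$, then $\phi(\Gamma_i)$ imposes at least $\min\{t_i,\binom{j+n-i}{j}\}$ conditions on forms of degree $j$ on $M_i=\bp^{n-i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_0$ be the open neighborhood of $u$ over which the fibers are transverse to $M_i$. The map $\scx^{t_i}_{U_0}\to M^{t_i}$ is smooth at a point lying over $M_i^{t_i}$. So its image contains a dense open subset of $M_i^{t_i}$. That is, $t_i$ general points of $M_i$ lie on $\phi(X_v)\cap M_i$ for some $v\in U_0$. This intersection has pure codimension $c$ in $M_i$ and degree at most $d$. Applying a finite linear projection $M_i\to\bp^{n-i}$ and Lemma~\ref{lemma:grid} gives (1).

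The assertion of (2) holds for the pair $(v,M_i)$, because general points impose the expected number of conditions. The number of conditions is lower semicontinuous on the irreducible space of transverse pairs, so it holds for $(u,M_i)$ as well.
\end{proof}

\section{Interpolation by varieties not of general type}
\label{section:main}

We now prove Theorem~\ref{theorem:main}, keeping the notation of Section~\ref{section:background}. The idea of the lower bound is the following. If $X$ passes through many more points than its linear sections do, then we can spend a few of its deformations on each of several linear sections and still move $X$ in every normal direction. The determinant of the remaining deformations vanishes on those sections, and this makes $K_X$ big. We treat $f=1$ and $f\geq2$ separately, and then construct subvarieties of the required degree.

\subsection{The set-up for the lower bound}

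Let $D=K_X-\phi^*K_M$. Taking the wedge product with $\bigwedge^kd\phi$ defines a map $\bigwedge^cN\to\sco_X(D)$, which is an isomorphism over $X^\circ$.

\begin{lemma}
\label{lemma:determinant}
Let $\Sigma,\Sigma_1,\ldots,\Sigma_q$ be subsets of $X$ with
\[
t(W,\Sigma)>c\sum_{j=1}^q t(W,\Sigma_j).
\]
Then some section of $\sco_X(D)$ vanishes on every $\Sigma_j\cap X^\circ$ but does not vanish identically on $\Sigma$.
\end{lemma}
\begin{proof}
For each $j$, choose $t(W,\Sigma_j)$ points of $\Sigma_j\cap X^\circ$ at which \eqref{equation:evaluation} is surjective, and let $W_j$ be the kernel. It has codimension $c\cdot t(W,\Sigma_j)$. It does not generate $N$ at any point of $\Sigma_j\cap X^\circ$, since such a point could be added to the chosen ones.

By Lemma~\ref{lemma:subspace}, the intersection $W'=\bigcap_j W_j$ satisfies $t(W',\Sigma)\geq1$. Choose $w_1,\ldots,w_c\in W'$ generating $N$ at a point of $\Sigma\cap X^\circ$. The image of $w_1\wedge\cdots\wedge w_c$ is the desired section.
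\end{proof}

\subsection{Passing to a hyperplane section}

The next proposition holds for every $M$, and gives the lower bound when $f=1$.

\begin{proposition}
\label{proposition:hyperplane}
Let $q$ be a positive integer such that $K_M+qH$ is ample. If $X$ is not of general type, then $m\leq cq\,t_1$.
\end{proposition}
\begin{proof}
Suppose $m>cq\,t_1$. Apply Lemma~\ref{lemma:determinant} with $\Sigma=X$ and with $\Sigma_1,\ldots,\Sigma_q$ general hyperplane sections. We find that $D-qH=K_X-\phi^*(K_M+qH)$ is effective. Since $\phi$ is generically finite on $X$, the divisor $\phi^*(K_M+qH)$ is big. Hence $K_X$ is big, a contradiction.
\end{proof}

\subsection{Passing to a section of codimension $f$}

When $f\geq2$ we cannot simply iterate Proposition~\ref{proposition:hyperplane}, because a hyperplane section of $X$ is usually of general type. Instead we show that the map defined by $|D|$ has large fibers.

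\begin{proposition}
\label{proposition:higher-section}
Suppose $2\leq f<k$. If $X$ is not of general type, then $m\leq c\,t_f$.
\end{proposition}
\begin{proof}
Since $f\geq2$, the variety $M$ is not uniruled, so $K_M$ is pseudoeffective by \cite{BDPP}. By Lemma~\ref{lemma:families}, the subvarieties of $M$ of dimension between $1$ and $f-1$ which are not of general type lie in a countable union $B$ of proper closed subsets. Enlarge $B$ to contain the support of an effective $\mathbb Q$-divisor equivalent to $K_M+H/a$ for each integer $a\geq1$. Our family dominates $M$ and $u$ is very general, so $\phi(X)\not\subset B$. In particular, $\phi^*K_M$ is pseudoeffective on $X$.

As $t(W,X)\geq1$, the system $|D|$ is nonempty. Let $\rho$ be the rational map it defines. We claim that the general fiber of $\rho$ has dimension at least $f$. Resolve $\rho$ on a smooth model $X'$, and let $h\colon X'\to T$ be the part of its Stein factorization with connected fibers. There is an ample divisor $A$ on $T$ such that the pullback of $D$ minus $h^*A$ is effective. Hence $K_{X'}-h^*A$ is pseudoeffective.

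If the general fiber of $h$ were a point or of general type, then $K_{X'}+ah^*A$ would be big for large $a$. Then
\[
(a+1)K_{X'}=(K_{X'}+ah^*A)+a(K_{X'}-h^*A)
\]
would be big, contrary to our hypothesis. So a very general fiber of $h$ has positive dimension and is not of general type. It maps birationally to a subvariety of $M$ not contained in $B$. It therefore has dimension at least $f$, as claimed.

At a general point $x\in X$, the kernel of $d\rho$ thus has dimension at least $f$. A general linear section of codimension $f$ through $x$ is transverse to this kernel. It follows that $\Gamma_f$ dominates the image of $\rho$, so no nonzero section of $\sco_X(D)$ vanishes on $\Gamma_f$. Lemma~\ref{lemma:determinant}, applied with $\Sigma=X$ and $\Sigma_1=\Gamma_f$, now gives $m\leq c\,t_f$.
\end{proof}

\subsection{Constructing the subvarieties}

In $\bp^n$, the subvarieties we need are cones over complete intersections in $\bp^{n-1}$. In general, we replace the lines through the vertex by a covering family of $f$-folds.

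\begin{proposition}
\label{proposition:construction}
If $f<k<n$, then $\dng_k(m)\lesssim m^{c/(n-f)}$. If $M$ is uniruled, this bound is attained by uniruled subvarieties.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:families}, some family of $f$-folds not of general type dominates $M$. If $M$ is uniruled, we take a family of rational curves. Cut its base down to dimension $n-f$, preserving dominance, and map the base generically finitely to $\bp^{n-f}$. Compactifying, we obtain a smooth projective $n$-fold $Y$ with surjective morphisms
\[
\pi\colon Y\to M,\qquad h\colon Y\to\bp^{n-f},
\]
such that no component of a general fiber of $h$ is of general type. Let $A=h^*\sco(1)$.

Lift $m$ general points of $M$ to general points $y_1,\ldots,y_m\in Y$, and set $b_i=h(y_i)$. Let $s\geq 2$ be the least integer such that the $b_i$ impose independent conditions on forms of degree $s-2$. Then $s\lesssim m^{1/(n-f)}$. The ideal sheaf of the $b_i$ is $(s-1)$-regular, so the forms of degree $s$ vanishing at the $b_i$ embed their complement.

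Pull back $c$ general such forms to $Y$. For $j\leq c$, let $Y_j$ be the closure of the common zero locus of the first $j$ of them in $Y\setminus h^{-1}\{b_1,\ldots,b_m\}$. Since $c<n-f$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} shows that $Y_j$ is irreducible of dimension $n-j$. Every component of the full zero locus of the $c$ forms has dimension at least $k>f$, so none lies in a fiber $h^{-1}(b_i)$. Hence $Y_c$ contains every $y_i$.

The map $\pi$ is \'etale at the $y_i$, so $\pi(Y_c)$ is a $k$-fold through the given points. Each $Y_{j+1}$ is a component of a divisor of class $sA$ on $Y_j$, and $A$ and $H$ are nef. Therefore
\[
\deg\pi(Y_c)\leq H^k\cdot Y_c\leq s^c\,(A^c\cdot H^k)\lesssim m^{c/(n-f)}.
\]
Finally, $Y_c$ is fibered by components of general fibers of $h$, so it is not of general type. Neither is its image under the generically finite map $\pi$. If those fibers are rational curves, then $\pi(Y_c)$ is uniruled.
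\end{proof}

\subsection{Assembling the proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The upper bound is Proposition~\ref{proposition:construction}. For the lower bound, Lemma~\ref{lemma:families} gives a family of $k$-folds not of general type, of degree $d\leq\dng_k(m)$, through $m$ general points. By Proposition~\ref{proposition:hyperplane} if $f=1$, and by Proposition~\ref{proposition:higher-section} if $f\geq2$, we have $m\lesssim t_f$. Lemma~\ref{lemma:sections}(1) then gives $m\lesssim d^{(n-f)/c}$.
\end{proof}

In projective space, the same argument has explicit constants and includes curves.

\begin{corollary}
\label{corollary:projective-space}
Let $1\leq c<n$ and suppose
\[
m>c(n+2)(d^{1/c}+1)^{n-1}.
\]
Then every subvariety of $\bp^n$ of codimension $c$ and degree at most $d$ through $m$ general points is of general type.
\end{corollary}
\begin{proof}
By Proposition~\ref{proposition:hyperplane} with $q=n+2$ and Lemma~\ref{lemma:sections}(1), none of the finitely many families in Lemma~\ref{lemma:families} passes through $m$ general points.
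\end{proof}

\section{Interpolation by rational varieties}
\label{section:rational}

In this section $M=\bp^n$, and we prove Theorem~\ref{theorem:rational}. The upper bound is a short construction. For the lower bound, we estimate the sectional genus of a rational surface through $m$ general points from above in Proposition~\ref{proposition:genus-above} and from below in Proposition~\ref{proposition:genus-below}. Only the second estimate distinguishes rational surfaces from ruled ones.

\subsection{Adding one coordinate at a time}

\begin{proposition}
\label{proposition:tower}
With $\alpha$ as in Theorem~\ref{theorem:rational}, we have $\drat_k(m)\lesssim m^\alpha$.
\end{proposition}
\begin{proof}
Take $m$ general points of $\ba^n$, with coordinates $z_1,\ldots,z_n$. For $k\leq i<n$, let $s_i=\lceil(i!\,m)^{1/i}\rceil$, so that $\binom{s_i+i}{i}\geq m$. The projections of the points to $\ba^i$ impose independent conditions on polynomials of degree at most $s_i$. So there is such a polynomial $F_i$ for which
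\[
z_{i+1}=F_i(z_1,\ldots,z_i)
\]
holds at all $m$ points. These $c$ equations define a subvariety isomorphic to $\ba^k$. By B\'ezout's theorem, its degree is at most
\[
s_k\cdots s_{n-1}\lesssim m^{1/k+\cdots+1/(n-1)}.
\]
Alternatively, we may take every $F_i$ to be a polynomial of degree at most $s_k$ in $z_1,\ldots,z_k$ alone. The subvariety is then parametrized by polynomials of degree at most $s_k$, so its degree is at most $s_k^k\lesssim m$.
\end{proof}

\subsection{Bounding the sectional genus from above}

From now on $k=2$ and $c=n-2\geq2$. We fix a family of rational surfaces of degree $d$ through $m$ general points, with the notation of Section~\ref{section:background}. We may assume $m$ is large in terms of $n$.

Write $C=\Gamma_1$ and $Z=\Gamma_2$. Thus $C$ is a smooth curve, say of genus $g$, and $Z$ consists of $d$ points. In place of $g$ we work with
\[
\gamma=D\cdot H=2g-2+nd.
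\]
Note that $d\leq\gamma$ and $|K_X\cdot H|\lesssim\gamma$.

\begin{proposition}
\label{proposition:genus-above}
We have $m\lesssim\gamma\lesssim d^{c+1}/m^{c-1}$. If $n=4$, then also $\gamma\lesssim d^2/m^{1/3}$.
\end{proposition}
\begin{proof}
Proposition~\ref{proposition:hyperplane} gives $t_1\gtrsim m$. A section of $\sco_X(D)$ which is nonzero on $C$ has at most $\gamma$ zeros there. So it cannot vanish on $q=\lfloor\gamma/d\rfloor+1$ general hyperplane sections of $C$. By Lemma~\ref{lemma:determinant} we get $t_1\leq cq\,t_2$, and hence
\begin{equation}
\label{equation:t2}
t_2\gtrsim md/\gamma.
\end{equation}
Since $t_2\leq d$, this proves $m\lesssim\gamma$.

Let $h_Z$ be the Hilbert function of $\phi(Z)\subset\bp^c$, which is a general hyperplane section of the integral curve $\phi(C)$. Castelnuovo's method and the uniform position theorem \cite[Chapter 3]{Har} give
\[
g\leq\sum_{j\geq1}\bigl(d-h_Z(j)\bigr),\qquad h_Z(i+j)\geq\min\{d,\,h_Z(i)+h_Z(j)-1\}.
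\]
As $m$ is large we have $d\geq2$, so $h_Z(j)\geq2$ for $j\geq1$. The second inequality shows that $h_Z$ reaches $d$ in degree at most $3jd/h_Z(j)$. The first then gives
\begin{equation}
\label{equation:castelnuovo}
\gamma\lesssim jd^2/h_Z(j)\qquad\text{for all }j\geq1.
\end{equation}
Take $j=\lceil(c!\,t_2)^{1/c}\rceil$. By Lemma~\ref{lemma:sections}(2) we have $h_Z(j)\geq t_2$. With \eqref{equation:t2}, this yields
\[
\gamma\lesssim d^2\,t_2^{-(c-1)/c}\lesssim d^2\left(\frac{\gamma}{md}\right)^{(c-1)/c},
\]
which rearranges to $\gamma\lesssim d^{c+1}/m^{c-1}$.

Now let $n=4$. We use Laudal's lemma \cite{Lau,GP}: if the general plane section of an integral space curve of degree $d>j^2+1$ lies on a curve of degree $j$, then the space curve lies on a surface of degree $j$. Take $j=\lfloor\epsilon m^{1/3}\rfloor$ for a small absolute constant $\epsilon>0$. Then $d>j^2+1$ by Corollary~\ref{corollary:projective-space}. Since $t_1\gtrsim m$, Lemma~\ref{lemma:sections}(2) shows that $\phi(C)$ lies on no surface of degree $j$. Hence $h_Z(j)=\binom{j+2}{2}$, and \eqref{equation:castelnuovo} gives $\gamma\lesssim d^2/m^{1/3}$.
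\end{proof}

\subsection{Bounding the sectional genus from below}

The goal of this subsection is the following inequality.

\begin{proposition}
\label{proposition:genus-below}
We have $m^3\lesssim d\gamma^2$.
\end{proposition}

The idea is to blow $X$ down to a surface $S$ with so few moduli that we can hold it fixed and still pass through many points. The family then consists of rational maps out of $S$. Two of their coordinates give maps $S\dashrightarrow\bp^2$ of degree $d$ with many prescribed values. Forcing more than $d$ points into one fiber makes the limiting graph contain a curve in that fiber, and there is not room for many such curves.

We need two lemmas, which are proven in the next two subsections. The first chooses $S$.

\begin{lemma}
\label{lemma:contraction}
Let $X$ be a smooth projective rational surface, let $H$ be a nef divisor with $H^2=d$, and let $r\geq1$. There is a birational morphism from $X$ to a smooth surface $S$ with $K_S^2\geq-r$, such that the pushforward $L$ of $H$ satisfies
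\[
K_S\cdot L\leq K_X\cdot H,\qquad d\leq L^2\leq 2d+(K_X\cdot H)^2/r.
\]
\end{lemma}

The second carries out the degeneration. On $S\times\bp^2$, we write $\ell$ for the pullback of the class of a line, and use the same letters for classes on $S$ and their pullbacks.

\begin{lemma}
\label{lemma:graphs}
Let $S$ be a smooth projective rational surface, let $L$ be a nef divisor with $\Delta=L^2>0$, and let $d\geq1$. Let $\eta$ be the minimum of $\sqrt{\Delta/d}$ and of the numbers $L\cdot F$, where $F$ ranges over the fibers of all surjective morphisms $S\to\bp^1$. Suppose that $m'\geq16d$ general points of $S\times\bp^2$ lie on an effective $2$-cycle $G$ which has degree $1$ over $S$ and satisfies
\[
G\cdot L\cdot\ell=\Delta,\qquad G\cdot\ell^2=d.
\]
Then $m'\eta\leq120\,\bigl(\Delta+\max\{K_S\cdot L,0\}\bigr)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{proposition:genus-below}, assuming Lemmas~\ref{lemma:contraction} and~\ref{lemma:graphs}]
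Apply Lemma~\ref{lemma:contraction}, with $r=\lfloor m/4\rfloor$, to the geometric generic fiber of our family. The resulting surface is either $\bp^2$ or the blow-up of a Hirzebruch surface at no more than $r+8$ points, possibly infinitely near. Ordered sequences of such points are parametrized by a variety of dimension at most $2r+16$.

After replacing $U$ by an \'etale cover of a dense open subset, the contractions extend over $U$, and the contracted surfaces are pulled back from this parameter variety. Let $U'$ be the component through $u$ of a fiber of the map to the parameter variety. Then $W'=T_uU'$ has codimension at most $2r+16$ in $W$. Every $X_v$ with $v\in U'$ maps birationally to one fixed surface $S$. Since $\operatorname{Pic}S$ is discrete, $H$ pushes forward to a fixed nef class $L$.

Put $\Delta=L^2$. Using $d\leq\gamma$ and $m\lesssim\gamma$, Lemma~\ref{lemma:contraction} gives
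\begin{equation}
\label{equation:delta}
K_S\cdot L\lesssim\gamma,\qquad \Delta+\gamma\lesssim\gamma^2/m.
\end{equation}

We next choose two coordinates. View the members of the family over $U'$ as rational maps $\phi_v\colon S\dashrightarrow\bp^n$, and choose general affine coordinates $z_1,\ldots,z_n$. By Lemma~\ref{lemma:subspace}, we have $t:=t(W',X)\geq m/3$. For general $x_1,\ldots,x_t\in S$, differentiating $v\mapsto(\phi_v(x_i))_i$ gives a map $W'\to(\bc^n)^t$ whose composite with the projection to $\bigoplus_iN|_{x_i}$ is surjective.

Let $\xi_i\in\bigwedge^c(\bc^n)^*$ generate the determinant of the conormal space at $x_i$. Surjectivity says that the wedge product of the pullbacks of the $\xi_i$ is nonzero in $\bigwedge^{ct}(W')^*$. Expand each $\xi_i$ in the coordinate basis. Some term of the resulting sum is nonzero. So there are subsets $J_i\subset\{1,\ldots,n\}$ of size $c$ such that the functions $v\mapsto z_a(\phi_v(x_i))$, for $1\leq i\leq t$ and $a\in J_i$, have independent differentials at $u$.

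Since $c\geq2$, some pair of coordinates belongs to $J_i$ for $m'\geq t/n^2$ indices $i$. This pair defines maps $\psi_v\colon S\dashrightarrow\bp^2$ whose graphs pass through $m'$ general points of $S\times\bp^2$. Because the coordinates are general, for $v$ near $u$ the map $\psi_v$ lifts to a morphism $X_v\to\bp^2$ pulling a line back to $H$. So the graphs have the intersection numbers required in Lemma~\ref{lemma:graphs}.

The $\psi_v$ are given by triples of sections of $L$ and depend on at least $2m'$ parameters, so $3h^0(S,L)>2m'$. On the other hand, $|L|$ maps $S$ onto a nondegenerate surface of degree at most $\Delta$, so $h^0(S,L)\leq\Delta+2$. Hence
\begin{equation}
\label{equation:delta-below}
\Delta\gtrsim m.
\end{equation}

If $m'<16d$, then $m\lesssim d$, and the proposition follows from $m\lesssim\gamma$. Otherwise Lemma~\ref{lemma:graphs} gives $m\eta\lesssim\Delta+\gamma$, and there are two cases.

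First, suppose $\eta=\sqrt{\Delta/d}$. By \eqref{equation:delta} and \eqref{equation:delta-below},
\[
m^2\lesssim d\,\frac{(\Delta+\gamma)^2}{\Delta}\lesssim d\left(\Delta+\frac{\gamma^2}{\Delta}\right)\lesssim\frac{d\gamma^2}{m}.
\]

Second, suppose $\eta=L\cdot F$ for a fiber $F$ of a morphism $S\to\bp^1$. This morphism restricts to a function of degree $\eta$ on $C$. Together with a general linear combination of the $z_a$, which has degree $d$, it generates the function field of $C$. So $C$ is birational to a curve of bidegree $(\eta,d)$ on $\bp^1\times\bp^1$, and $g\leq(\eta-1)(d-1)$. By \eqref{equation:delta},
\[
m\lesssim\gamma\lesssim d\eta\lesssim d\,\frac{\Delta+\gamma}{m}\lesssim\frac{d\gamma^2}{m^2}.
\]
In both cases $m^3\lesssim d\gamma^2$.
\end{proof}

\subsection{Choosing the contraction}

\begin{proof}[Proof of Lemma~\ref{lemma:contraction}]
If $K_X^2\geq-r$, take $S=X$. Otherwise, repeatedly contract a $(-1)$-curve of least degree with respect to the pushforward of $H$, until $K_S^2=-r$. The pushforward stays nef. Let $\mu_1,\mu_2,\ldots$ be the degrees of the contracted curves. Then
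\[
K_S\cdot L=K_X\cdot H-\sum_i\mu_i,\qquad L^2=d+\sum_i\mu_i^2.
\]
It remains to bound $L^2$ from above.

After a curve of degree $\mu_i$ is contracted to a point, every $(-1)$-curve has degree at least $\mu_i$. Indeed, either it passes through that point, or it was already a $(-1)$-curve. So if $\mu$ is the least degree of a $(-1)$-curve on $S$, then $\mu\geq\mu_i$ for all $i$. Hence $L^2-d\leq\mu\sum_i\mu_i$, that is,
\[
\mu\,(K_S\cdot L)\leq\mu\,(K_X\cdot H)-L^2+d.
\]
The Picard number of $S$ is at least $3$, so its $K_S$-negative extremal rays are spanned by $(-1)$-curves. By the cone theorem, $\mu K_S+L$ is nef. Therefore
\[
0\leq(\mu K_S+L)^2\leq-r\mu^2+2\mu\,(K_X\cdot H)-L^2+2d.
\]
The lemma follows, since $2\mu\,(K_X\cdot H)-r\mu^2\leq(K_X\cdot H)^2/r$.
\end{proof}

\subsection{Degenerating the graphs}

\begin{proof}[Proof of Lemma~\ref{lemma:graphs}]
The given cycles fall into countably many components of the Chow variety, and the intersection numbers are constant on each. So the cycles of one such component pass through $m'$ general points. By properness, they pass through any $m'$ points.

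Let $p=\lfloor m'/4d\rfloor\geq4$. Choose general points $y_1,\ldots,y_p\in\bp^2$. A plane curve of degree $b$ contains at most $b(b+3)/2\leq2b^2$ of them. Then choose very general points $x_{j,a}\in S$, for $1\leq j\leq p$ and $1\leq a\leq4d$. We call the $4pd$ points $(x_{j,a},y_j)$ {\bf marked}, and take a cycle $G$ through all of them.

We first bound the degrees of curves through the $x_{j,a}$, by an argument familiar from the study of Seshadri constants \cite{EL}. Suppose an integral curve $\Theta\subset S$ contains $t\geq1$ of these points. As they are very general, $\Theta$ belongs to an irreducible family of integral curves through $t$ general points. Two distinct members share $t-1$ points, so $\Theta^2\geq t-1$. The members are linearly equivalent because $S$ is rational, so if $\Theta^2=0$ then $\Theta$ has the class of a fiber of a morphism to $\bp^1$. By the Hodge index theorem and the inequality $\Delta\geq\eta^2d$, we obtain
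\begin{equation}
\label{equation:curves}
L\cdot\Theta\geq\eta,\qquad\text{and}\qquad L\cdot\Theta\geq\eta\sqrt{td/2}\quad\text{if }t\geq2.
\end{equation}

For an irreducible component $G'$ of $G$, let $e(G')=G'\cdot L\cdot\ell\geq0$. Let $\nu(G')$ be the number of marked points on $G'$ which are not isolated in their fiber of $G'\to\bp^2$. By Stein factorization, a fiber of $G'\to\bp^2$ has at most $G'\cdot\ell^2$ isolated points. So over each $y_j$, at most $d$ marked points are isolated on some component. Thus
\begin{equation}
\label{equation:totals}
\sum_{G'}\nu(G')\geq3pd,\qquad\sum_{G'}e(G')\leq\Delta.
\end{equation}
We now bound $\nu=\nu(G')$ for each kind of component, writing $e=e(G')$. If $G'$ maps to a point of $S$, then $\nu=0$.

Suppose $G'$ maps onto a curve $\Theta\subset S$. Its general fiber is a plane curve of some degree $b$, and $e=b\,(L\cdot\Theta)$. A point over $y_j$ is counted by $\nu$ only if $\Theta\times\{y_j\}\subset G'$. In that case $y_j$ lies on the general fiber, which can happen for at most $2b^2$ indices $j$. So $\nu\leq8b^2d$. We also have $\nu\leq t$, where $t$ is the number of points $x_{j,a}$ on $\Theta$. If $t\leq1$, then \eqref{equation:curves} gives $e\geq\eta\nu$. If $t\geq2$, then $\nu^2\leq8b^2dt$, and \eqref{equation:curves} gives $e\geq\eta\nu/4$.

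Exactly one component dominates $S$. It is the graph of a rational map $\psi\colon S\dashrightarrow\bp^2$, and there are three cases.
\begin{enumerate}
\item The map $\psi$ is constant. Then $\nu\leq4d$.

\item The image of $\psi$ is a curve. Since $S$ is rational, Stein factorization writes $\psi$ as a pencil $S\dashrightarrow\bp^1$ with integral general member $F$, followed by a nonconstant map $\beta\colon\bp^1\to\bp^2$. Let $b=\deg\beta^*\sco(1)$, so that $e=b\,(L\cdot F)$. The image contains at most $2b^2$ of the $y_j$, so $\nu\leq8b^2d$.

Restricting to $F$ shows that $h^0(S,F)\leq F^2+2$. So, for fixed $b$ and fixed class $F$, the pencil and $\beta$ depend on at most
\[
2(F^2+2)+3(b+1)\leq2F^2+10b
\]
parameters. If $(x_{j,a},y_j)$ lies on the graph, then $x_{j,a}$ lies on one of the finitely many members of the pencil over $\beta^{-1}(y_j)$. This is one condition on $x_{j,a}$. Since the $x_{j,a}$ are very general, we conclude that $\nu\leq2F^2+10b$.

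As in \eqref{equation:curves}, we have $L\cdot F\geq\eta$. So if $\nu\leq20b$, then $e\geq\eta\nu/20$. Otherwise $F^2\geq\nu/4$. The Hodge index theorem and $\nu\leq 8b^2d$ then give $e\geq b\eta\sqrt{\nu d}/2\geq\eta\nu/6$.

\item The map $\psi$ is dominant. If $(x_{j,a},y_j)$ is counted by $\nu$, then $x_{j,a}$ lies on an integral curve $\Theta$ which $\psi$ contracts to $y_j$. Suppose $\Theta$ contains $t$ of the points $x_{j,1},\ldots,x_{j,4d}$. Since $t\leq4d$, the inequalities \eqref{equation:curves} give $L\cdot\Theta\geq\eta t/3$. Curves contracted to different points are distinct. All of them lie in the Jacobian divisor of $\psi$, which has class $K_S+3\psi^*\sco(1)$. Therefore
\[
\eta\nu\leq3\,(K_S\cdot L+3e).
\]
\end{enumerate}

Summing over the components and using \eqref{equation:totals}, we find
\[
\eta\,(3p-4)\,d\leq20\Delta+3\max\{K_S\cdot L,0\}.
\]
Since $p\geq4$, we have $(3p-4)d\geq2pd\geq m'/4$, and the lemma follows.
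\end{proof}

\subsection{Comparing the two bounds}

\begin{proof}[Proof of Theorem~\ref{theorem:rational}]
Rational varieties are not of general type, so (1) follows from Corollary~\ref{corollary:projective-space} and Proposition~\ref{proposition:tower}.

For (2), Lemma~\ref{lemma:families} gives a family of rational surfaces of degree $d\leq\drat_2(m)$ through $m$ general points. By Propositions~\ref{proposition:genus-below} and~\ref{proposition:genus-above},
\[
m^3\lesssim d\gamma^2\lesssim d^{2c+3}/m^{2c-2}.
\]
Since $c=n-2$, this says $d\gtrsim m^{(2n-3)/(2n-1)}$. When $n=4$, the same propositions give $m^3\lesssim d^5/m^{2/3}$, so $d\gtrsim m^{11/15}$.
\end{proof}

\begin{remark}[The exponent for rational varieties]
\label{remark:open}
We know of no construction improving on Proposition~\ref{proposition:tower}, and we leave open whether $\drat_k(m)\asymp m^\alpha$ for all $k$ and $n$. For surfaces, this would mean that the exponent is $5/6$ in $\bp^4$ and $1$ in $\bp^n$ for every $n\geq5$. When $k\geq3$ and $c\geq2$, we do not know whether rational varieties need a larger exponent than uniruled ones.
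\end{remark}

\end{document}
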